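\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\size}{\mathrm{size}}

\title{Deterministic Clustering of Wireless Ad Hoc Networks\\ by Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit deterministic clustering of wireless ad hoc networks in the SINR model, for nodes that have no coordinates, carrier sensing or power control. Jurdzi\'nski, Kowalski, R\'o\.za\'nski and Stachowiak proved that a network of density $\Gamma$ with identifiers from $[N]$ can be split into clusters of radius $1$ with well-separated centers in $O(\Gamma\log N\log^*N)$ rounds.

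We give a short, self-contained proof of this theorem, which also improves the bound to $O(\Gamma\log N)$. The density is halved by pairing nodes through a three-round handshake, and one recursion turns halving into clustering. The proof needs no analysis of close pairs, no special selectors and no independent set algorithm.

The same tools give local broadcast in $O(\Delta\log N)$ rounds and global broadcast in $O(D\Delta\log N)$ rounds, where $\Delta$ and $D$ are the maximum degree and the diameter of the network.
\end{abstract}

\section{Introduction}

We study distributed algorithms in the SINR (Signal-to-Interference-and-Noise Ratio) model in which a node knows only its own identifier and a few global parameters. Such a node cannot tell how far a message has travelled or whether its own transmission was heard. It is also exposed to interference from nodes that it can never hear.

Jurdzi\'nski, Kowalski, R\'o\.za\'nski and Stachowiak \cite{JKRS} showed that such a network can nevertheless be clustered deterministically in time almost linear in its density. They derived their broadcast algorithms from this theorem and the tools behind it. The aim of this paper is to prove the theorem by elementary means.

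\subsection{The Network Model}

The model is that of \cite{JKRS}. Nodes occupy distinct points of the Euclidean plane, with distance $d$. The path loss $\alpha>2$, the threshold $\beta>1$, the noise $\mathcal N>0$ and the common power $\mathcal P$ are fixed. Let $\cT$ be the set of transmitters in a round. A node $v\notin\cT$ receives the message of $u\in\cT$ iff
\[
\frac{\mathcal P\,d(u,v)^{-\alpha}}{\mathcal N+\sum_{w\in\cT\setminus\{u\}}\mathcal P\,d(w,v)^{-\alpha}}\ge\beta .
\]
Distances are scaled so that $\mathcal P=\beta\mathcal N$. The condition then reads
\begin{equation}\label{e:sinr}
d(u,v)^{-\alpha}\ \ge\ 1+\beta\sum_{w\in\cT\setminus\{u\}}d(w,v)^{-\alpha}.
\end{equation}

\noindent\textbf{Communication graph.}
Fix $\eps\in(0,1)$. Two distinct nodes are \emph{neighbors} if their distance is at most $1-\eps$. The resulting graph has maximum degree $\Delta$ and diameter $D$. The \emph{density} of a set of nodes is the largest number of its elements in a ball of radius $1$. All constants in this paper depend only on $\alpha,\beta,\eps$.

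\smallskip
\noindent\textbf{Rounds, messages and knowledge.}
Rounds are synchronous. In each round a node either listens or transmits $O(\log N)$ bits. A listener that receives no message learns nothing. Local computation is free. Nodes have distinct IDs from $[N]=\{1,\dots,N\}$, where $N\ge2$, and we identify a node with its ID. They know $N$, the model parameters and an integer upper bound $\Gamma\le N$ on the density. For the broadcast problems $\Gamma=O(\Delta)$, and a linear upper bound on $D$ is known too.

\smallskip
\noindent\textbf{Problems.}
A \emph{$1$-clustering} of a set $A$ is a partition of $A$ into clusters, each with a member called its \emph{center}, such that
\begin{itemize}
\item every node is within distance $1$ of the center of its cluster, and
\item any two centers are at distance greater than $1-\eps$.
\end{itemize}
Every node must learn the ID of its center, which serves as the cluster ID. In \emph{local broadcast} from $A$, every node of $A$ must deliver its own message to all its neighbors. In both problems the nodes of $A$ start together and all other nodes are silent. In \emph{global broadcast}, the message of one source must reach every node of a connected network, and no other node may transmit before it has received a message.

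\subsection{Related Work}

Goussevskaia, Moscibroda and Wattenhofer \cite{GMW} gave a randomized local broadcast algorithm that takes $O(\Delta\log n)$ rounds in networks of $n$ nodes. Halld\'orsson and Tonoyan \cite{HT} later obtained randomized algorithms for this and related problems that are optimal up to polylogarithmic preprocessing.

Deterministic solutions first appeared for nodes with extra knowledge, in variants of the model. Jurdzi\'nski and Kowalski \cite{JK} achieved local broadcast in $O(\Delta\log^3N)$ rounds using coordinates. Kowalski, Moses and Vaya \cite{KMV} built a backbone in $O(\Delta\log^2N)$ rounds, using selectors of geometrically decreasing size, when nodes know their neighbors. Without either assumption, Moses and Vaya \cite{MV} built a backbone in $O(n\log N)$ rounds with long messages.

The closest work is \cite{JKRS}, which contains the only earlier proof of the clustering theorem known to us. That proof rests on the fact that very close nodes can communicate despite heavy interference, which was also used in \cite{JKS}. It finds \emph{close pairs} in dense regions and includes them in a \emph{proximity graph} of bounded degree by means of new \emph{witnessed} and \emph{cluster aware} selectors. It then simulates the maximal independent set algorithm of \cite{SW}, which is the source of the factor $\log^*N$. Sparsification is analysed separately for clustered and unclustered sets, and the two versions are combined through a radius reduction procedure.

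\subsection{Our Contribution}

We prove that a $1$-clustering can be built deterministically in $O(\Gamma\log N)$ rounds (Theorem~\ref{t:clustering}). This implies Theorem~1 of \cite{JKRS} under the same assumptions. The proof consists of four short lemmas and a recursion, and it uses no outside result. One more lemma gives both broadcast bounds in Table~\ref{tab}. The lower bound of \cite{JKRS} is independent of these results and is not treated here.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Problem & \cite{JKRS} & This paper\\
\hline
$1$-clustering & $O(\Gamma\log N\log^*N)$ & $O(\Gamma\log N)$\\
Local broadcast & $O(\Delta\log N\log^*N)$ & $O(\Delta\log N)$\\
Global broadcast & $O(D(\Delta+\log^*N)\log N)$ & $O(D\Delta\log N)$\\
\hline
\end{tabular}
\caption{Round complexity of deterministic algorithms.}\label{tab}
\end{table}

As in \cite{JKRS}, the transmission schedules come from the probabilistic method. Our constants are large and we do not optimize them.

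\subsection{High Level Description of the Technique}

Suppose that the density is $O(k)$. Color the IDs with $O(k)$ colors, and let the color classes transmit one after another. Each node transmits once, so the interference that reaches a given place from far away, summed over all colors, is a small multiple of $k$. It can therefore spoil only a few colors. Collisions between nearby nodes are rare for at least one of $O(\log N)$ fixed colorings. Under that coloring, most nodes of a dense region are heard by all their neighbors.

These nodes do not know that they were heard. However, two of them have colors that differ by $O(1)$. We can afford to try a handshake for every such pair of colors, and a handshake informs both participants of its success. This gives a matching that covers most nodes of every dense region. Deleting one node of each pair, and repeating $O(1)$ times, halves the density.

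After $s$ halvings the density has dropped by a factor of $2^s$, and every deleted node is within distance $O(s)$ of a survivor. We cluster the survivors recursively, let their centers collect all nodes that hear them, and start again with the remaining nodes. By packing, $O(s^2)$ repetitions suffice. Since $2^s$ grows faster than $s^2$, a large constant $s$ makes the total time linear in the density.

Several ingredients are borrowed. Lemma~\ref{l:hash} is a standard argument, familiar from selectors \cite{KG,DGV} and lossless expanders \cite{CRVW}. Averaging the far interference is a deterministic counterpart of the analysis in \cite{GMW}. The handshake is the one used by Dani, Gupta, Hayes and Pettie \cite{DGHP} for randomized matching in radio networks. From \cite{JKRS} we take sparsification along parent--child links, the packing arguments that bound the numbers of repetitions, the Sparse Network Schedule, and the route from clustering to broadcast through labels on trees. What is new is the deterministic matching under SINR interference (Lemmas~\ref{l:clear} and~\ref{l:match}) and the recursion in Theorem~\ref{t:clustering}.

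\subsection{Organization of the paper}

Section~\ref{s:prelim} collects immediate properties of the model. Section~\ref{s:tools} constructs the matching. Section~\ref{s:spars} proves the clustering theorem, and Section~\ref{s:comm} applies it to broadcast.

\section{Preliminaries}\label{s:prelim}

\noindent\textbf{Reception.}
Put $\tau=((1-\eps)^{-\alpha}-1)/\beta>0$. The following properties can be read off from \eqref{e:sinr}.

\begin{fact}\label{f:sinr}
Let $\cT$ be the set of transmitters, $u\in\cT$ and $v\notin\cT$.
\begin{enumerate}
\item[(a)] If $v$ receives from $u$, then $d(u,v)\le1$ and $v$ receives from no other node in that round.
\item[(b)] If $v$ receives from $u$, it still does so when $\cT$ is replaced by a subset containing $u$.
\item[(c)] If $u,v$ are neighbors and $\sum_{w\in\cT\setminus\{u\}}d(w,v)^{-\alpha}\le\tau$, then $v$ receives from $u$.
\end{enumerate}
\end{fact}

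\noindent\textbf{Cliques and packing.}
Let $B(x,r)$ be the closed ball with center $x$ and radius $r$. A \emph{clique} is a nonempty set of pairwise neighbors, and $\omega(A)$ is the largest size of a clique in $A$, with $\omega(\emptyset)=0$. Thus $\omega(A)\le1$ means that no two nodes of $A$ are neighbors. A clique lies in a unit ball, so $\omega(A)$ is at most the density of $A$.

A ball of radius $r\ge1$ meets $O(r^2)$ cells of a square grid whose cells have diagonal $1-\eps$. Hence there is an integer constant $c\ge1$ such that
\begin{equation}\label{e:pack}
|A\cap B(x,r)|\le c\,r^2\,\omega(A)\qquad\text{for all } A,\ x \text{ and } r\ge1 .
\end{equation}

\noindent\textbf{Clustered and unclustered sets.}
A \emph{clustered} set is a subset of a set with a $1$-clustering, whose nodes keep their cluster IDs. An \emph{unclustered} set is treated as a single cluster. In both cases a unit ball $B(x,1)$ meets at most $4c$ clusters. For a clustered set this follows by applying \eqref{e:pack} to the centers in $B(x,2)$. Let $\omega^*(A)$ be the largest size of a clique of $A$ that lies in one cluster. Then
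\begin{equation}\label{e:star}
\omega(A)\le4c\,\omega^*(A).
\end{equation}
The clustering theorem uses only unclustered sets, for which $\omega^*=\omega$. Clustered sets are needed only for broadcast.

\section{Combinatorial Tools for SINR Communication}\label{s:tools}

\subsection{Colorings}

A \emph{coloring} is any function $h\colon[N]\to[M]$. An element of $Z\subseteq[N]$ \emph{collides in $Z$} if another element of $Z$ has the same color.

\begin{lemma}\label{l:hash}
Let $\delta\in(0,1]$, let $m\ge1$ be an integer, and put $M=\lceil16^{1/\delta}m\rceil$. There is a family of $\ell=\lfloor\log_2N\rfloor+1$ colorings $[N]\to[M]$ with the following property. For every nonempty $Z\subseteq[N]$ with $|Z|\le m$, fewer than $\delta m$ elements collide in $Z$ under some coloring of the family.
\end{lemma}

\begin{proof}
Fix $Z$ and color its elements one at a time, uniformly and independently. Call an element a \emph{repeat} if its color has already occurred. Whatever the earlier choices were, this has probability at most $m/M$. If at least $\delta m$ elements collide, then there are at least $\delta m/2$ repeats. Summing over the possible sets of repeats, this has probability at most
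\[
2^m(m/M)^{\delta m/2}\le2^m4^{-m}=2^{-m}.
\]
So $\ell$ independent colorings all fail for $Z$ with probability at most $2^{-m\ell}<N^{-m}$. There are at most $N^m$ sets $Z$, so some family works for all of them.
\end{proof}

All nodes use the same family, say the lexicographically first one.

\subsection{Basic communication under SINR interference}

Given a set of nodes $A$ and a coloring $h$, call $v\in A$ \emph{clear} if every neighbor of $v$, whether in $A$ or not, receives from $v$ when the transmitters are exactly the nodes of $A$ of color $h(v)$. Since transmitters do not receive, a clear node has no neighbor of its own color in $A$. Put $\lambda=8c^2$.

\begin{lemma}\label{l:clear}
For every integer $k\ge1$ there is a family $\cH_k$ of $O(\log N)$ colorings $[N]\to[M_k]$, where $M_k=O(k)$, with the following property. If $\omega(A)\le\lambda k$ and $K\subseteq A$ is a clique, then under some $h\in\cH_k$ fewer than $k/4$ nodes of $K$ are not clear.
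\end{lemma}

\begin{proof}
Let $R\ge4$ be an integer constant, fixed below. Take for $\cH_k$ the family of Lemma~\ref{l:hash} with $m=cR^2\lambda k$ and $\delta=1/(8cR^2\lambda)$. Given $A$ and $K$, pick $z\in K$ and put $Z=A\cap B(z,R)$. By \eqref{e:pack} we have $|Z|\le m$. Fix $h\in\cH_k$ under which fewer than $\delta m=k/8$ nodes collide in $Z$.

Give each $w\in A\setminus Z$ the \emph{weight} $(d(z,w)/2)^{-\alpha}$. Apply \eqref{e:pack} to the rings $2^iR<d(z,w)\le2^{i+1}R$. The total weight is at most
\[
\sum_{i\ge0}c\,(2^{i+1}R)^2\lambda k\,(2^{i-1}R)^{-\alpha}
=\frac{2^{\alpha+2}c\lambda}{1-2^{2-\alpha}}\;R^{2-\alpha}\,k .
\]
As $\alpha>2$, we can fix $R$, depending only on $\alpha,\beta,\eps$, so that this is at most $\tau k/8$. Call a color \emph{heavy} if its nodes in $A\setminus Z$ have total weight greater than $\tau$. At most $k/8$ colors are heavy. Nodes that do not collide in $Z$ have distinct colors, so fewer than $k/8+k/8$ nodes of $K$ collide in $Z$ or have a heavy color.

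We claim that every other $v\in K$ is clear. Let the nodes of $A$ of color $h(v)$ transmit, and let $u$ be a neighbor of $v$. Then $d(z,u)\le2$. Every transmitter $w\ne v$ lies outside $B(z,R)$. Hence $u$ is listening, and $d(w,u)\ge d(z,w)-2\ge d(z,w)/2$. So $d(w,u)^{-\alpha}$ is at most the weight of $w$, and these weights sum to at most $\tau$. By Fact~\ref{f:sinr}(c), $u$ receives from $v$.
\end{proof}

The case $k=1$ gives what \cite{JKRS} calls a \emph{Sparse Network Schedule} (SNS). For each $h\in\cH_1$ and each color $a$, it has one round in which the nodes of $A$ of color $a$ transmit. This takes $O(\log N)$ rounds. If $\omega(A)\le\lambda$, then every $v\in A$ delivers its message to all its neighbors, by Lemma~\ref{l:clear} with $K=\{v\}$.

\subsection{Matchings}

Algorithm~\ref{a:match} tries a three-round \emph{handshake} for every pair of nearby colors. A node is \emph{free} until it becomes a parent or a child in the current execution. Nodes listen unless told to transmit.

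\begin{algorithm}[H]
\caption{Matching$(A,k)$}\label{a:match}
\begin{algorithmic}[1]
\State All nodes of $A$ are free
\For{each $h\in\cH_k$ and each pair $a,b\in[M_k]$ with $0<b-a\le4M_k/k$}
\State \emph{Round 1:} each free $u$ with $h(u)=a$ transmits its ID and cluster ID
\State \emph{Round 2:} each free $v$ with $h(v)=b$ that just heard some $u$ of its cluster transmits $\langle u,v\rangle$
\State \emph{Round 3:} each $u$ that just received a pair $\langle u,v\rangle$ transmits it and becomes the parent of $v$
\State Each $v$ that received a pair $\langle u,v\rangle$ in Round 3 becomes a child of $u$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:match}
Let $\omega^*(A)\le2k$. In $O(k\log N)$ rounds, Matching$(A,k)$ forms disjoint parent--child pairs. The two nodes of a pair know each other, lie in the same cluster and are within distance $1$. Every clique that lies in one cluster and consists of nodes left free has fewer than $k/2+1$ elements.
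\end{lemma}

\begin{proof}
There are at most $4M_k^2/k=O(k)$ handshakes for each coloring, which gives the time bound.

Suppose that $u$ transmits $\langle u,v\rangle$ in Round~3. Then $v$ received from $u$ in Round~1, both nodes were free, and they share a cluster. The transmitters of Round~3 are among those of Round~1, so $v$ receives the confirmation by Fact~\ref{f:sinr}(b). By Fact~\ref{f:sinr}(a), we have $d(u,v)\le1$, the node $v$ answered only $u$, and $u$ confirmed only $v$. Since $a\ne b$, no node plays both roles in one handshake. So the pairs are disjoint.

Now suppose that a clique $K$ within one cluster stays free and that $|K|\ge k/2+1$. By \eqref{e:star}, $\omega(A)\le8ck\le\lambda k$. By Lemma~\ref{l:clear}, more than $k/4+1$ nodes of $K$ are clear under some $h\in\cH_k$. Their colors are distinct, and the more than $k/4$ gaps between consecutive ones sum to less than $M_k$. So there are clear $u,v\in K$ with $0<h(v)-h(u)\le4M_k/k$.

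Consider the handshake for this $h$ with $a=h(u)$ and $b=h(v)$. The transmitters of Round~1 have color $a$ and include $u$. As $u$ is clear, $v$ receives from $u$ by Fact~\ref{f:sinr}(b). The transmitters of Round~2 then have color $b$ and include $v$, so $u$ receives $\langle u,v\rangle$ for the same reason. Thus $u$ becomes a parent, a contradiction.
\end{proof}

\section{Network Sparsification and Its Applications}\label{s:spars}

The length of every procedure in this paper depends only on $N$ and the numerical argument, and not on the set of nodes, which may be empty. Nodes that do not take part in a call wait silently for it to end, so all nodes stay synchronized.

\subsection{Sparsification}

Put $q=16c$. We halve the size of the largest clique by matching and deleting $q$ times.

\begin{algorithm}[H]
\caption{Sparsification$(A,k)$}
\begin{algorithmic}[1]
\State $A'\gets A$
\For{$t=1,\dots,q$}
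\State Run Matching$(A',k)$ and remove the children from $A'$
\EndFor
\State \Return $A'$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:spars}
Let $\omega^*(A)\le2k$. In $O(k\log N)$ rounds, Sparsification$(A,k)$ returns $A'\subseteq A$ such that $\omega^*(A')\le k$ and every node of $A$ is within distance $q$ of a node of $A'$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:match} applies in every iteration and gives the time bound. A node removed in some iteration has a parent within distance $1$ that survives this iteration. So following parents leads to $A'$ in at most $q$ steps.

Suppose that the final set contains a clique $K$ of $k+1$ nodes of one cluster, and pick $z\in K$. By Lemma~\ref{l:match}, more than $k/2$ nodes of $K$ are matched in each iteration. They survive, so they are matched as parents. Their children are distinct nodes of the same cluster, lie in $B(z,2)$, and are removed. In total, more than $qk/2=8ck$ nodes of this cluster are removed from $B(z,2)$. But by \eqref{e:pack}, $A$ has at most $4c\cdot2k=8ck$ such nodes.
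\end{proof}

\subsection{Clustering algorithm}

Fix an integer constant $s\ge1$ so large that
\[
L:=c\,(qs+1)^2+1\ \le\ 2^{s-1}.
\]
Algorithm~\ref{a:cluster} takes an unclustered set $A$ with $\omega(A)\le2^j$. The set $U$ holds the nodes that have no cluster yet. Of the output of a recursive call, only the set of centers is kept.

\begin{algorithm}[H]
\caption{Clustering$(A,j)$}\label{a:cluster}
\begin{algorithmic}[1]
\If{$j=0$} make every node of $A$ the center of its own cluster and stop
\EndIf
\State $U\gets A$, \ $j'\gets\max\{j-s,0\}$
\For{$t=1,\dots,L$}
\State $X\gets U$
\For{$i=j-1,j-2,\dots,j'$} $X\gets\text{Sparsification}(X,2^i)$
\EndFor
\State $C\gets$ the centers chosen by Clustering$(X,j')$
\State The nodes of $C$ become centers and send their IDs using SNS
\State Each node of $U\setminus C$ that hears a node of $C$ joins the cluster of the first one heard
\State Remove $C$ and the nodes that have just joined from $U$
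\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:clustering}
For every unclustered set $A$ of density at most $\Gamma$, the deterministic algorithm Clustering$(A,\lceil\log_2\Gamma\rceil)$ builds a $1$-clustering of $A$ in $O(\Gamma\log N)$ rounds.
\end{theorem}

\begin{proof}
Since $\omega(A)\le\Gamma$, it suffices to show that Clustering$(A,j)$ is correct whenever $\omega(A)\le2^j$, and that it takes $O(2^j\log N)$ rounds.

\emph{Correctness.} We use induction on $j$. If $j=0$, no two nodes of $A$ are neighbors, so the output is a $1$-clustering. Let $j\ge1$ and consider one iteration of the main loop. By at most $s$ applications of Lemma~\ref{l:spars}, we have $\omega(X)\le2^{j'}$ at the recursive call, and every node of $U$ is within distance $qs$ of $X$. By induction, $\omega(C)\le1$ and
\begin{equation}\label{e:near}
\text{every node of $U$ is within distance $qs+1$ of a node of $C$.}
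\end{equation}
As $\omega(C)\le1$, SNS delivers the ID of each node of $C$ to all its neighbors. So none of these neighbors stays in $U$, and none becomes a center later. Hence no two centers, from the same or from different iterations, are neighbors. By Fact~\ref{f:sinr}(a), a node that joins a cluster is within distance $1$ of its center.

If a node $v$ were still in $U$ at the end, then by \eqref{e:near} each of the $L$ iterations would have created a new center in $B(v,qs+1)$. By \eqref{e:pack}, this ball contains at most $L-1$ centers. So every node gets a cluster.

\emph{Time.} Let $T(j)$ be the number of rounds. Then $T(0)=0$. Apart from the recursive call, an iteration takes $O(\sum_{i<j}2^i\log N+\log N)$ rounds. So there is a constant $\gamma$ such that, for $j\ge1$,
\[
T(j)\le L\,\bigl(T(j')+\gamma\,2^j\log N\bigr).
\]
We show by induction that $T(j)\le2L\gamma\,2^j\log N$. Either $j'=0$ and $T(j')=0$, or $j'=j-s$ and
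\[
T(j')\le2L\gamma\,2^{j-s}\log N\le\gamma\,2^j\log N,
\]
because $2L\le2^s$. In both cases the recurrence gives the claimed bound.
\end{proof}

\subsection{Imperfect labelings of clusters}

For broadcast we also need labels that are almost unique within each cluster.

\begin{lemma}\label{l:label}
Given a $1$-clustering of a set $A$ of density at most $\Gamma$, the nodes can compute labels from $\{0,\dots,\Gamma-1\}$ in $O(\Gamma\log N)$ rounds so that each label occurs at most $c$ times in each cluster.
\end{lemma}

\begin{proof}
A cluster lies in a unit ball, so it has at most $\Gamma$ nodes. Put $j=\lceil\log_2\Gamma\rceil$ and sparsify the clustered set $A$ successively with $k=2^{j-1},\dots,2,1$. This takes $O(\Gamma\log N)$ rounds. By Lemma~\ref{l:spars}, the surviving set has $\omega^*\le1$, so by \eqref{e:pack} it has at most $c$ nodes in each cluster. The parent links thus split each cluster into at most $c$ trees, rooted at the survivors. It remains to number the nodes of each tree consecutively from $0$.

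While the trees grow, each node $u$ keeps the size of its subtree in a counter $\size(u)$, initially $1$. The counters are appended to the handshake messages. When $v$ becomes a child of $u$, it stores the current $\size(u)$ as its \emph{offset}, and then $u$ adds $\size(v)$ to $\size(u)$. After this, $v$ takes part in no further handshake. Define the label of a root to be $0$, and the label of any other node to be its offset plus the label of its parent. Attaching $v$ to $u$ shifts all labels in the tree of $v$ by the old value of $\size(u)$. By induction, a tree with $p$ nodes always carries the labels $0,\dots,p-1$.

To compute the final labels, replay the third rounds of all handshakes in reverse order, with each transmitter sending its label. The sets of transmitters are as before, so each child hears its parent. The parent already knows its own label, because it is either a root or became a child in a later handshake, which is replayed earlier. The replay takes $O(\Gamma\log N)$ rounds.
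\end{proof}

\section{Communication Problems}\label{s:comm}

\subsection{Local broadcast}

The algorithm builds a $1$-clustering by Theorem~\ref{t:clustering} and labels it by Lemma~\ref{l:label}. Then, for $i=0,\dots,\Gamma-1$, the nodes with label $i$ send their messages using SNS.

\begin{theorem}\label{t:local}
Local broadcast from a set of density at most $\Gamma$ can be performed deterministically in $O(\Gamma\log N)$ rounds. For the whole network this is $O(\Delta\log N)$.
\end{theorem}

\begin{proof}
A clique meets at most $4c$ clusters, so it contains at most $4c^2\le\lambda$ nodes with a given label. Hence every execution of SNS delivers the messages of its participants to all their neighbors. Each of the three stages takes $O(\Gamma\log N)$ rounds.
\end{proof}

\subsection{Global broadcast}

The algorithm runs in phases of equal length. In each phase, the nodes that were informed before it began perform local broadcast. Every message also carries the source message and the round number, which has $O(\log N)$ bits. A newly informed node therefore knows when the next phase starts, and it stays silent until then.

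\begin{theorem}
Global broadcast can be performed deterministically in $O(D\Delta\log N)$ rounds.
\end{theorem}

\begin{proof}
The participants of a phase start together and form a set of density at most $\Gamma=O(\Delta)$. By Theorem~\ref{t:local}, they inform all their neighbors in $O(\Delta\log N)$ rounds. So after $i$ phases every node within $i$ hops of the source is informed, and $D$ phases suffice.
\end{proof}

\section{Conclusions}

The clustering theorem of \cite{JKRS} follows from a family of colorings, a handshake and a recursion, and this route also removes the factor $\log^*N$. The geometry enters only through the triangle inequality and \eqref{e:pack}. After a change of constants, the proofs therefore apply in any metric space where \eqref{e:pack} holds with some exponent smaller than $\alpha$ in place of $2$.

We leave open whether $O(\Delta\log N)$ is optimal for deterministic local broadcast, and whether it can be reached with schedules computable in polynomial time.

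\end{document}
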